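\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Alexander polynomials of real curves]{Cup products, Alexander polynomials, and real cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander polynomial of a plane curve divides the product of the local Alexander polynomials of its singular points. We prove that for a real curve with totally real singularities the product can be replaced by the least common multiple, up to a power of $t-1$. This gives a sharp answer to Libgober's boundedness question for real curves whose cusps are real. We also prove that a multiple root other than $1$ forces a fixed proportion of the cusps of a real curve to be imaginary.
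\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since Zariski's work on cyclic multiple planes \cite{zar}, the Alexander polynomial $\Delta_C$ has been the basic invariant recording the position of the singular points of a plane curve $C$. Libgober's divisibility theorem \cite{lib-alex} says that $\Delta_C$ divides the product of the local Alexander polynomials $\Delta_p$. This restricts the roots of $\Delta_C$, but says little about their multiplicities. For instance, an irreducible curve of degree $d$ with nodes and cusps has
\[
\Delta_C=(t^2-t+1)^h,
\]
and the theorem bounds $h$ only by the number of cusps. Libgober asked how large $h$ can be, and in particular whether it is bounded independently of $d$. Cogolludo-Agust\'in and Libgober \cite{cog-lib} identified $2h$ with a Mordell--Weil rank and gave an example with $h=4$. Their upper bound, and its improvement by Kloosterman \cite{klo}, are linear in $d$.

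Some effects of a real structure are known. A real sextic has at most seven real cusps, although a complex sextic can have nine cusps (Itenberg and Shustin \cite{ite-shu}). Libgober \cite{lib-real} derived further divisibility relations from symmetries of the braid monodromy, for a class of real curves including those without real points. For real line arrangements with a sharp pair, Yoshinaga \cite{yos} showed that the roots other than $1$ are simple.

We prove a bound on the multiplicities which is valid for every reduced real curve (Theorem \ref{thm:main}). If $C$ has $r$ irreducible components and its embedded resolution uses only real centers, the bound says that
\[
\Delta_C \quad\text{divides}\quad (t-1)^{r-1}\cdot\lcm_p\Delta_p .
\]
Thus an irreducible real curve with nodes and real cusps has $h\leq 1$, whatever its degree. The value $h=1$ occurs in every degree divisible by six. This settles Libgober's question for curves whose cusps are real. We do not settle it for arbitrary complex curves. For an arbitrary real curve with nodes and cusps, we show that the number $\kappa''$ of imaginary cusps satisfies
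\[
\kappa''\geq h(h-1),\qquad\text{and}\qquad \kappa''>\frac{d^2}{1440}\ \text{ if } h\geq 2 .
\]
The first inequality is an equality for the dual of a smooth real cubic. In that case it recovers the classical fact that six of the nine flexes are imaginary.

Here is the plan. In \S\ref{sec:pre} we fix notation and recall how $\Delta_C$ is computed from the cyclic multiple plane. In \S\ref{sec:theta} we attach to two holomorphic eigenforms $\alpha,\beta$ a class $\theta(\alpha,\beta)$ on a blow-up of the plane. The diagonal classes $\theta(\alpha,\alpha)$ were used, together with the Hodge index theorem, by Xie, Yu and Zheng \cite{xyz} to bound the orders of the roots for line arrangements. The underlying Hermitian cup product was studied for K\"ahler manifolds by Causin and Pirola \cite{cau-pir}. The main theorem is proved in \S\ref{sec:real}. Its source is the behavior of the off-diagonal classes: if all exceptional curves are real, then $\theta$ is symmetric on real forms, and this forces $\alpha\wedge\beta=0$. In \S\ref{sec:cusps} we count imaginary singular points (Theorems \ref{thm:count} and \ref{thm:proportion}). We end with an arithmetic version, which says that the cusps of a curve with $h\geq 2$ cannot all be rational over a field of definition that does not contain $\sqrt{-3}$ (Theorem \ref{thm:field}).

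\section{Preliminaries}
\label{sec:pre}

\subsection{Conventions}

Cohomology has complex coefficients unless indicated otherwise. We use the following notation throughout.
\begin{itemize}
\item $C=\{F=0\}\subset\C\bP^2$ is a reduced curve of degree $d$ with $r$ complex irreducible components. It is \emph{real} if $F$ has real coefficients.
\item $\pi\colon X\to\C\bP^2$ is the minimal sequence of blow-ups for which $\pi^{-1}(C)$ has normal crossings. Nodes of $C$ are not blown up.
\item An \emph{exceptional curve} is an irreducible curve contracted by $\pi$.
\item $H\in H^2(X)$ is the pull-back of the class of a line.
\end{itemize}
The class $H$ and the exceptional curves form a basis of $H^2(X)$. The exceptional curves span $H^\perp$, and their intersection matrix is negative definite.

A \emph{cusp} is a singular point of type $A_2$. The singular points of a real curve always include the imaginary, that is non-real, ones. If $C$ is real, complex conjugation lifts to an antiholomorphic involution $c$ of $X$.

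\begin{Definition}
A singular point $p$ of a real curve is \emph{totally real} if it is real and $c(E)=E$ for every exceptional curve $E$ over $p$.
\end{Definition}

A real point is totally real if all its branches are real, and in particular if it has only one branch. A real ordinary multiple point is totally real whatever its tangents are.

\subsection{Alexander polynomials}

We define $\Delta_C$ as the characteristic polynomial of the monodromy on the first cohomology of the Milnor fiber $\{F=1\}\subset\C^3$. By Randell \cite{ran}, this agrees with the definition in \cite{lib-alex}. The root $1$ has multiplicity $r-1$. For a singular point $p$, let $\Delta_p$ be the characteristic polynomial of the monodromy on the first cohomology of the local Milnor fiber. For $\lambda\neq 1$, we write $h_\lambda$ and $m_\lambda(p)$ for the multiplicities of $\lambda$ in $\Delta_C$ and $\Delta_p$. Both are unchanged when $\lambda$ is replaced by $\bar\lambda$.

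For the simple singularities, $\Delta_p$ is as follows, where $\Phi_n$ is the $n$-th cyclotomic polynomial:
\begin{gather*}
A_n:\ \frac{t^{n+1}-(-1)^{n+1}}{t+1},\qquad
D_n:\ (t-1)\bigl(t^{n-1}-(-1)^n\bigr),\\
E_6:\ \Phi_6\Phi_{12},\qquad E_7:\ (t-1)\Phi_9,\qquad E_8:\ \Phi_{15}.
\end{gather*}
In particular,
\begin{equation}
\label{eq:simple}
m_\lambda(p)\leq 1\quad\text{if $p$ is simple and $\lambda\neq 1$.}
\end{equation}

\subsection{The cyclic multiple plane}
\label{subsec:cover}

Let $S'$ be the normalization of $X$ in the function field of the surface $\{w^d=F\}\subset\C\bP^3$. Since the branch locus has normal crossings, $S'$ has only cyclic quotient singularities \cite[III.5]{bhpv}. Let $S$ be its minimal resolution and $q\colon S\to X$ the induced map. The curves contracted by $q$ are rational.

The substitution $w\mapsto e^{2\pi i/d}w$ induces an automorphism $g$ of $S$, which generates a cyclic group $G$. A subscript $\lambda$ denotes the $\lambda$-eigenspace of $g^*$. We put $W_\lambda=H^0(S,\Omega^1_S)_\lambda$, so that
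\[
H^1(S)_\lambda=W_\lambda\oplus\overline{W_{\bar\lambda}} .
\]
The next fact is standard \cite{lib-alex}.

\begin{Lemma}
\label{lem:mult}
If $\lambda\neq 1$, then $h_\lambda=\dim H^1(S)_\lambda$.
\end{Lemma}

\begin{proof}
The Milnor fiber is the complement in $S$ of $D=(\pi q)^{-1}(C)$, and its monodromy is $g^{-1}$. Consider the exact sequence
\[
0\to H^1(S)\to H^1(S\setminus D)\to H_2(D)\to H^2(S).
\]
The components of $D$ which dominate components of $C$ are fixed by $g$. The other components are permuted by $g$, and their classes are linearly independent because $\pi q$ contracts them. Hence the last map is injective on $H_2(D)_\lambda$.
\end{proof}

We will also use the Castelnuovo--de Franchis theorem \cite[IV.5]{bhpv}: if two linearly independent holomorphic $1$-forms on $S$ have zero wedge product, then both are pulled back by a morphism from $S$ onto a smooth projective curve.

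\section{Eigenforms and divisor classes}
\label{sec:theta}

In this section $C$ need not be real. We fix a root $\lambda\neq 1$ of $\Delta_C$.

\subsection{A local estimate}

For an irreducible curve $\Gamma\subset X$, let $\widetilde\Gamma$ be the normalization of the union of the curves in $S$ which $q$ maps onto $\Gamma$. It is a smooth, possibly disconnected, curve with an action of $G$.

\begin{Definition}
An exceptional curve $E$ is \emph{active} if $H^1(\widetilde E)_\lambda\neq 0$.
\end{Definition}

\begin{Lemma}
\label{lem:local}
For every singular point $p$ of $C$,
\[
\sum_{\pi(E)=p}\dim H^1(\widetilde E)_\lambda\leq m_\lambda(p).
\]
In particular, at most $m_\lambda(p)$ active curves lie over $p$.
\end{Lemma}

\begin{proof}
Put $Z=(\pi q)^{-1}(p)$. The first cohomology of a projective curve maps onto that of its normalization, so the left hand side is at most $\dim H^1(Z)_\lambda$.

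Let $N\subset S$ be the preimage of a Milnor ball at $p$. It retracts onto $Z$, so $H^1(N,\partial N)\simeq H_3(N)=0$ and $H^1(Z)$ embeds in $H^1(\partial N)$. The boundary $\partial N$ is the $d$-fold cyclic cover of the $3$-sphere branched along the link $K$ of $p$. Removing the preimage of $K$, which has real codimension two, induces an injection on $H^1$. The $\lambda$-eigenspace for the resulting unbranched cover is the first cohomology of the link complement with coefficients in a rank one local system, whose monodromy around each meridian is $\lambda^{\pm1}$. By the Wang sequence of the Milnor fibration, its dimension is that of the $\lambda^{\pm 1}$-eigenspace of the local monodromy. This is at most $m_\lambda(p)$.
\end{proof}

\subsection{The pairing $\theta$}

\begin{Proposition}
\label{prop:theta}
Every $G$-invariant holomorphic $2$-form on $S$ is zero. For $\alpha,\beta\in W_\lambda$ there is a unique class $\theta(\alpha,\beta)\in H^2(X)$ with
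\[
q^*\theta(\alpha,\beta)=[\,i\,\alpha\wedge\bar\beta\,].
\]
\end{Proposition}

\begin{proof}
Let $R$ be the union of the curves contracted by $q$. The quotient $(S\setminus R)/G$ is the complement of a finite set in $X$, so $H^2(S\setminus R)^G=H^2(X)$. By the exact sequence $H_2(R)\to H^2(S)\to H^2(S\setminus R)$, every invariant class on $S$ has the form $q^*\theta+\rho$, where $\theta\in H^2(X)$ and $\rho$ is a combination of components of $R$. Such a class has type $(1,1)$, which proves the first assertion.

The class of $i\alpha\wedge\bar\beta$ is invariant because $|\lambda|=1$. It is orthogonal to the components of $R$, since they are rational. Their intersection matrix is nondegenerate, so $\rho=0$ for this class. Uniqueness holds because $q^*$ is injective.
\end{proof}

The pairing $\theta$ is linear in $\alpha$, and $\theta(\beta,\alpha)=\overline{\theta(\alpha,\beta)}$. Since $q$ has degree $d$,
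\begin{equation}
\label{eq:product}
\theta(\alpha,\beta)\cdot\theta(\alpha',\beta')
=\frac1d\int_S\alpha\wedge\alpha'\wedge\overline{\beta\wedge\beta'} .
\end{equation}
If $\Gamma\subset X$ is an irreducible curve and $e$ is the ramification index of $q$ over $\Gamma$, then
\begin{equation}
\label{eq:curve}
\theta(\alpha,\beta)\cdot\Gamma=\frac ed\int_{\widetilde\Gamma}i\,\alpha\wedge\bar\beta .
\end{equation}
This number vanishes if $\Gamma$ is an exceptional curve which is not active. It also vanishes if $\Gamma$ is the strict transform of a component of $C$, because $G$ then acts trivially on $\widetilde\Gamma$. Finally,
\[
\langle\alpha,\beta\rangle:=\theta(\alpha,\beta)\cdot H
\]
is a positive definite Hermitian form on $W_\lambda$. Indeed, $q^*H$ is represented by the pull-back of the Fubini--Study form, which is positive on a dense open set.

\begin{Definition}
The root $\lambda$ is \emph{isotropic} if $\alpha\wedge\beta=0$ for all $\alpha,\beta\in W_\lambda+W_{\bar\lambda}$.
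\end{Definition}

\begin{Proposition}
\label{prop:isotropic}
\begin{itemize}
\item[(1)] If $\lambda$ is isotropic, then $h_\lambda\leq m_\lambda(p)$ for some singular point $p$.
\item[(2)] If $\lambda$ is not isotropic, then one of $W_\lambda$, $W_{\bar\lambda}$ is zero, and the other has dimension $h_\lambda\geq 2$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) Let $\alpha$ run through the nonzero forms in $W_\lambda\cup W_{\bar\lambda}$. The real classes $\theta(\alpha,\alpha)$ are nonzero. By (\ref{eq:product}), they have square zero and are pairwise orthogonal. The intersection form on $H^2(X,\R)$ has exactly one positive square, so these classes are all proportional. They are not multiples of $H$, since $H^2=1$. Hence there is an exceptional curve $E$ with $\theta(\alpha,\alpha)\cdot E\neq 0$ for all these $\alpha$.

By (\ref{eq:curve}), restriction to $\widetilde E$ is injective on $W_\lambda$ and on $W_{\bar\lambda}$. It respects the Hodge decomposition, so $H^1(S)_\lambda$ embeds in $H^1(\widetilde E)_\lambda$. Now apply Lemmas \ref{lem:mult} and \ref{lem:local} with $p=\pi(E)$.

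(2) If $\alpha\in W_\lambda$ and $\beta\in W_{\bar\lambda}$, then $\alpha\wedge\beta$ is invariant, hence zero. The relation $\alpha\wedge\beta=0$ is transitive on nonzero forms. So $\lambda$ is isotropic if both spaces are nonzero. It is also isotropic if their sum has dimension one.
\end{proof}

\subsection{Simple singularities}
\label{subsec:simple}

Suppose now that all singularities of $C$ are simple and that $h:=h_\lambda\geq 2$. By (\ref{eq:simple}) and Proposition \ref{prop:isotropic}, the root $\lambda$ is not isotropic. After replacing $\lambda$ by $\bar\lambda$ if necessary, we have $\dim W_\lambda=h$.

Let $\Sigma$ be the set of singular points which have an active curve over them. By Lemma \ref{lem:local}, each $p\in\Sigma$ has exactly one active curve $E_p$, and $\dim H^1(\widetilde E_p)_\lambda=1$. Let $N_p$ be the real combination of the exceptional curves over $p$ which is orthogonal to all of them except $E_p$, normalized by $N_p^2=-1$ and $N_p\cdot E_p<0$.

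Choose an orthonormal basis $\alpha_1,\dots,\alpha_h$ of $W_\lambda$. Since $\theta(\alpha_j,\alpha_k)$ is orthogonal to the inactive exceptional curves, we can write
\begin{equation}
\label{eq:expand}
\theta(\alpha_j,\alpha_k)=\delta_{jk}H-\sum_{p\in\Sigma}(B_p)_{jk}\,N_p .
\end{equation}
Applying (\ref{eq:curve}) to $E_p$ shows that the Hermitian matrix $B_p$ is positive semidefinite and has rank at most one.

\begin{Proposition}
\label{prop:design}
For all $j,k,l,m$,
\begin{equation}
\label{eq:design}
2\sum_{p\in\Sigma}(B_p)_{jk}(B_p)_{lm}=\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk}.
\end{equation}
Equivalently, every $h\times h$ matrix $M$ satisfies
\begin{equation}
\label{eq:recon}
2\sum_{p\in\Sigma}\tr(MB_p)\,B_p=\tr(M)\,I+M .
\end{equation}
In particular, the $B_p$ span the space of all $h\times h$ matrices.
\end{Proposition}

\begin{proof}
The right hand side of (\ref{eq:product}) changes sign when $\beta$ and $\beta'$ are exchanged. Hence
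\[
\theta(\alpha_j,\alpha_k)\cdot\theta(\alpha_l,\alpha_m)+\theta(\alpha_j,\alpha_m)\cdot\theta(\alpha_l,\alpha_k)=0 .
\]
Substitute (\ref{eq:expand}), and use $(B_p)_{jk}(B_p)_{lm}=(B_p)_{jm}(B_p)_{lk}$, which holds because $B_p$ has rank at most one. This gives (\ref{eq:design}). Multiplying by $M_{kj}$ and summing over $j,k$ gives (\ref{eq:recon}). The last assertion follows because $M\mapsto\tr(M)I+M$ is invertible.
\end{proof}

\begin{Remark}
Identity (\ref{eq:design}) says that the nonzero $B_p$ form a weighted projective $2$-design. The passage to (\ref{eq:recon}) is well known in that setting; see \cite{sco}.
\end{Remark}

\section{Divisibility for real curves}
\label{sec:real}

In this section $C$ is real.

\subsection{Real eigenforms}

The constructions of \S\ref{subsec:cover} are canonical, so conjugation lifts to an antiholomorphic involution of $S$. We denote it again by $c$. It satisfies $qc=cq$ and $cg=g^{-1}c$. Therefore
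\[
\alpha\longmapsto\overline{c^*\alpha}
\]
is an antilinear involution of $W_\lambda$. We call its fixed vectors \emph{real} and denote the space they form by $W_\lambda^\R$. Thus $W_\lambda=W_\lambda^\R\otimes_\R\C$.

The map $c$ preserves the orientation of $X$ and reverses the orientations of complex curves. Hence $\sigma:=-c^*$ is a $\C$-linear isometry of $H^2(X)$ which sends the class of a curve $\Gamma$ to the class of $c(\Gamma)$. In particular $\sigma H=H$.

\begin{Lemma}
\label{lem:symmetry}
Let $\alpha,\beta\in W_\lambda^\R$, and put $\xi(\alpha,\beta)=\theta(\alpha,\beta)-\theta(\beta,\alpha)$.
\begin{itemize}
\item[(1)] $\sigma\,\theta(\alpha,\beta)=\theta(\beta,\alpha)$.
\item[(2)] If $\xi(\alpha,\beta)=0$, then $\alpha\wedge\beta=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) We have $c^*\alpha=\bar\alpha$ and $c^*\bar\beta=\beta$. Thus $-c^*(i\alpha\wedge\bar\beta)=i\beta\wedge\bar\alpha$.

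(2) By (\ref{eq:product}), the classes $\theta(\alpha,\beta)$ and $\theta(\beta,\alpha)$ have square zero, and
\[
\xi(\alpha,\beta)^2=-2\,\theta(\alpha,\beta)\cdot\theta(\beta,\alpha)
=\frac2d\int_S\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}.
\]
The integral is positive unless $\alpha\wedge\beta=0$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}
\label{thm:main}
Let $C$ be a reduced real plane curve and let $\lambda\neq 1$ be a root of $\Delta_C$. Let $\nu_\lambda$ be the sum of $m_\lambda(p)$ over the singular points $p$ which are not totally real. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $h_\lambda\leq m_\lambda(p)$ for some singular point $p$.
\item[(ii)] $2\leq h_\lambda\leq 1+\nu_\lambda/2$.
\end{itemize}
In particular, if all singular points other than nodes are totally real, then
\[
\Delta_C\quad\text{divides}\quad (t-1)^{r-1}\cdot\lcm_p\Delta_p .
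\]
\end{Theorem}

\begin{proof}
If $\lambda$ is isotropic, then (i) holds by Proposition \ref{prop:isotropic}. Suppose that it is not. By the same proposition, we may assume that $W_{\bar\lambda}=0$ and $\dim W_\lambda=h_\lambda\geq 2$.

We first choose a general real form. Consider the subspaces $\varphi^*H^0(Y,\Omega^1_Y)$, where $\varphi$ is a morphism from $S$ onto a smooth projective curve $Y$. Each of them is determined by the subspace $\varphi^*H^1(Y,\Q)$ of $H^1(S,\Q)$, so there are only countably many. None of them contains $W_\lambda^\R$, because $\lambda$ is not isotropic. A finite dimensional real vector space is not a countable union of proper subspaces. Hence some nonzero $\alpha\in W_\lambda^\R$ lies in none of them. By the Castelnuovo--de Franchis theorem and Lemma \ref{lem:symmetry}\,(2), the $\R$-linear map
\[
W_\lambda^\R\longrightarrow H^2(X),\qquad \beta\longmapsto\xi(\alpha,\beta)
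\]
has kernel $\R\alpha$. Its image therefore has real dimension $h_\lambda-1$.

Let $\xi$ be in the image. It is a purely imaginary class, and $\sigma\xi=-\xi$ by Lemma \ref{lem:symmetry}\,(1). Hence $\xi\cdot H=0$, and $\xi\cdot c(E)=-\xi\cdot E$ for every exceptional curve $E$. Moreover, $\xi$ is orthogonal to the inactive exceptional curves. So $\xi\cdot E=0$ unless $E$ and $c(E)$ are distinct and both active. If there are $s$ such pairs $\{E,c(E)\}$, then $\xi$ is determined by $s$ purely imaginary intersection numbers. Thus $h_\lambda-1\leq s$. The $2s$ curves in these pairs lie over points which are not totally real, so $2s\leq\nu_\lambda$ by Lemma \ref{lem:local}. This proves (ii).

A node has $\Delta_p=t-1$. Under the hypothesis of the last assertion we therefore have $\nu_\lambda=0$, so (ii) is impossible and (i) holds for every root $\lambda\neq 1$.
\end{proof}

\begin{Remark}
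Under the hypothesis of the last assertion, the proof shows that every root $\lambda\neq 1$ is isotropic. By the Castelnuovo--de Franchis theorem, a multiple root $\lambda\neq\pm1$ can then occur only if $S$ maps onto a curve of genus at least two.
\end{Remark}

The divisibility in Theorem \ref{thm:main} is sharp, as the classical curves of torus type show.

\begin{Example}
\label{ex:torus}
Let $a,b\geq 2$ and $n\geq 1$. Let $P$ and $Q$ be products of $bn$ and $an$ general real linear forms, and put $F=P^a+uQ^b$ for a general $u\in\R$. By Bertini's theorem, $C$ is singular only at the points $P=Q=0$. These points have the real local equation $x^a+uy^b=0$, so they are totally real and have the same polynomial $\Delta_p$.

The map $(P,Q)$ from $\{F=1\}$ to $\{x^a+uy^b=1\}$ is dominant and commutes with the monodromies. It is injective on $H^1$, so $\Delta_p$ divides $\Delta_C$. By Theorem \ref{thm:main}, the two polynomials agree up to a power of $t-1$. For $(a,b)=(2,3)$ we obtain curves of every degree $6n$ whose singular points are real cusps, and for which $e^{\pi i/3}$ is a simple root.
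\end{Example}

\begin{Corollary}
\label{cor:cusps}
Let $C$ be a real curve with only nodes and cusps, all of whose cusps are real. Then
\[
\Delta_C=(t-1)^{r-1}\quad\text{or}\quad\Delta_C=(t-1)^{r-1}(t^2-t+1).
\]
If moreover $C$ is irreducible and $6\mid d$, then the elliptic curve $v^2=u^3+F(x,y,1)$ over $\C(x,y)$ has Mordell--Weil rank $0$ or $2$.
\end{Corollary}

\begin{proof}
A real cusp is totally real, so the first statement is a case of Theorem \ref{thm:main}. For an irreducible curve with only nodes and cusps and with $6\mid d$, the rank equals $\deg\Delta_C$ by \cite{cog-lib}.
\end{proof}

\section{Existence of imaginary cusps}
\label{sec:cusps}

\subsection{A bound in terms of the multiplicity}

For simple singularities, the linear bound in Theorem \ref{thm:main}\,(ii) improves to a quadratic one.

\begin{Theorem}
\label{thm:count}
Let $C$ be a real curve with only simple singularities, and let $\lambda\neq 1$ be a root of $\Delta_C$ of multiplicity $h$. Then $C$ has at least $h(h-1)$ imaginary singular points $p$ with $\Delta_p(\lambda)=0$. In particular, if all singular points are real, then all roots of $\Delta_C$ other than $1$ are simple.
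\end{Theorem}

\begin{proof}
We may assume $h\geq 2$ and use the notation of \S\ref{subsec:simple}. By Lemma \ref{lem:symmetry}\,(1), the form $\langle\ ,\ \rangle$ is symmetric, hence real valued, on $W_\lambda^\R$. So we can take the orthonormal basis $\alpha_1,\dots,\alpha_h$ to be real.

The operation $\eta\mapsto\overline{c^*\eta}$ maps $H^1(\widetilde{c(E)})_\lambda$ bijectively to $H^1(\widetilde E)_\lambda$. Hence $c$ permutes the active curves, $\Sigma$ is stable under conjugation, and $\sigma N_p=N_{\bar p}$. Comparing (\ref{eq:expand}) with Lemma \ref{lem:symmetry}\,(1), we get
\begin{equation}
\label{eq:transpose}
B_{\bar p}=B_p^{\,T}.
\end{equation}

Let $M$ be a skew-symmetric matrix. By (\ref{eq:transpose}), we have $\tr(MB_{\bar p})=-\tr(MB_p)$, and this number is zero if $p$ is real. So (\ref{eq:recon}) becomes
\[
M=2\sum_{\{p,\bar p\}}\tr(MB_p)\,\bigl(B_p-B_p^{\,T}\bigr),
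\]
where the sum is over the pairs of imaginary points of $\Sigma$. Thus the space of skew-symmetric matrices is spanned by one matrix for each pair, and there are at least $\binom h2$ pairs. Every $p\in\Sigma$ has $\Delta_p(\lambda)=0$ by Lemma \ref{lem:local}.
\end{proof}

\begin{Example}
Let $C$ be an irreducible sextic with nodes and $\kappa$ cusps. By Zariski's formula \cite{zar,lib-alex}, the multiplicity $h$ of $e^{\pi i/3}$ is the superabundance of the system of conics through the cusps. In particular $h\geq\kappa-6$.

The dual of a smooth real cubic has nine cusps, of which exactly six are imaginary. So $h=3$, and equality holds in Theorem \ref{thm:count}. This curve also shows that the reality of the cusps is needed in Corollary \ref{cor:cusps}. If a real sextic of this kind has eight cusps, then $h\geq 2$, so at least two cusps are imaginary. Both conclusions agree with the bound of \cite{ite-shu}.
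\end{Example}

\subsection{A bound in terms of the degree}

We use the following consequence of Miyaoka's inequality \cite{miy}, due to Hirzebruch and Ivinskis (see \cite{hir}). If a reduced curve of even degree $d\geq 6$ has only nodes and cusps, then its number of cusps satisfies
\begin{equation}
\label{eq:miyaoka}
\kappa\leq\frac5{16}d^2-\frac38d .
\end{equation}

\begin{Theorem}
\label{thm:proportion}
Let $C$ be a real curve of degree $d$ with only nodes and cusps, and write $\Delta_C=(t-1)^{r-1}(t^2-t+1)^h$. Suppose that $C$ has $\kappa$ cusps, of which $\kappa''$ are imaginary.
\begin{itemize}
\item[(1)] If $h\geq 2$, then $\kappa''>d^2/1440>\kappa/450$.
\item[(2)] If $h\geq 3$, then $\kappa''>d^2/32>\kappa/10$.
\end{itemize}
\end{Theorem}

\begin{proof}
The root $\lambda$ has order six and $\lambda^d=1$. So $6\mid d$, and (\ref{eq:miyaoka}) gives $\kappa<\frac5{16}d^2$. This proves the second inequality in both statements. For the first, we keep the real basis used in the proof of Theorem \ref{thm:count}.

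Each cusp $p$ is resolved by three blow-ups. Let $e_1,e_2,e_3$ be the total transforms of their exceptional divisors. The exceptional curves over $p$ have the classes $e_1-e_2-e_3$, $e_2-e_3$ and $e_3$. Each of the first two meets the rest of $\pi^{-1}(C)$ in a single point, so the curves covering it are rational and it is inactive. Hence
\[
\sqrt6\,N_p=2e_1+e_2+e_3 .
\]
If a cusp $p$ is not in $\Sigma$, we define $N_p$ by this formula and put $B_p=0$. The strict transform of $C$ has the class $dH-\sqrt6\sum_pN_p$, the sum being over all cusps. This class is orthogonal to (\ref{eq:expand}), so
\begin{equation}
\label{eq:linear}
\sqrt6\,\sum_pB_p=d\,I .
\end{equation}

Fix $n\leq h$. Let $B'_p$ be the upper left $n\times n$ block of $B_p$, and put $x_p=\frac d{\sqrt6}\tr B'_p$. From (\ref{eq:linear}), and from (\ref{eq:design}) with $k=j$ and $m=l$, we obtain
\begin{equation}
\label{eq:moments}
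\sum_px_p=\frac n6\,d^2,\qquad\sum_px_p^2=\frac{n(n+1)}{12}\,d^2 .
\end{equation}
Taking instead $l=j$ and $m=k$ in (\ref{eq:design}) gives $\sum_p\tr\bigl(B'_p(B'_p)^T\bigr)=n$. Every term is nonnegative, being the trace of a product of two positive semidefinite matrices. If $p$ is real, then $B'_p$ is symmetric of rank at most one, and the term equals $(\tr B'_p)^2$. Therefore
\begin{equation}
\label{eq:realmoment}
\sum_{p\ \mathrm{real}}x_p^2\leq\frac n6\,d^2 .
\end{equation}

(1) Take $n=2$. Add the inequalities $2x_p\leq 1+x_p^2$ for the real cusps and $2x_p\leq 16+\frac1{16}x_p^2$ for the imaginary ones. By (\ref{eq:moments}) and (\ref{eq:realmoment}),
\[
\frac23d^2\leq\kappa+15\kappa''+\frac1{16}\sum_px_p^2+\frac{15}{16}\sum_{p\ \mathrm{real}}x_p^2
\leq\kappa+15\kappa''+\frac{11}{32}d^2 .
\]
Hence $15\kappa''>\bigl(\frac23-\frac{11}{32}-\frac5{16}\bigr)d^2=\frac1{96}d^2$.

(2) Take $n=3$. Use $2x_p\leq\frac43+\frac34x_p^2$ for the real cusps and $2x_p\leq 4+\frac14x_p^2$ for the imaginary ones. This gives
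\[
d^2\leq\frac43\kappa+\frac83\kappa''+\frac14\sum_px_p^2+\frac12\sum_{p\ \mathrm{real}}x_p^2
\leq\frac43\kappa+\frac83\kappa''+\frac12d^2 .
\]
Hence $\frac83\kappa''>\bigl(\frac12-\frac5{12}\bigr)d^2=\frac1{12}d^2$.
\end{proof}

\begin{Remark}
Corollary \ref{cor:cusps} thus remains true if up to $d^2/1440$ cusps are imaginary. By (\ref{eq:miyaoka}), the order $d^2$ cannot be improved. We do not expect the constants to be optimal.
\end{Remark}

\subsection{Other fields of definition}

For cusps, other automorphisms of $\C$ can take the place of complex conjugation. In the case of the dual of a smooth cubic, the next theorem is the familiar consequence of the Weil pairing on points of order three.

\begin{Theorem}
\label{thm:field}
Let $C$ have only nodes and cusps, and suppose that $(t^2-t+1)^2$ divides $\Delta_C$. If $F$ and each cusp of $C$ are defined over a subfield $k\subset\C$, then $\sqrt{-3}\in k$.
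\end{Theorem}

\begin{proof}
We use the notation of \S\ref{subsec:simple}, with $\lambda$ of order six and $h\geq 2$. Since $H^1(S)^G=0$ and $W_{\bar\lambda}=0$, we have $H^0(S,\Omega^1_S)=W_\lambda$. Let $A$ be the elliptic curve $v^2=u^3+1$, with a nonzero holomorphic form $\omega$ and the automorphism $\rho$ which fixes the origin and satisfies $\rho^*\omega=\lambda\omega$. The ring $\Z[\lambda]$ is principal, so the Albanese variety of $S$ is isomorphic to $A^h$, with $g$ acting by $\rho$ on each factor. Base the Albanese map at a fixed point of $g$. It follows that
\[
\Lambda=\{f\colon S\to A\mid f\circ g=\rho\circ f\}
\]
is a $\Z[\lambda]$-module which $f\mapsto f^*\omega$ embeds as a lattice of full rank in $W_\lambda$. Up to a constant factor independent of $f$, the class $\theta(f^*\omega,f^*\omega)$ equals $q_*f^*[0]$, where $[0]$ is the class of the origin of $A$.

Suppose that $\sqrt{-3}\notin k$, and choose an automorphism $\gamma$ of $\C$ over $k$ with $\gamma(\lambda)=\bar\lambda$. The surfaces $X$, $S$, the map $q$ and the curve $A$ are defined over $k$. If $\gamma$ raises $d$-th roots of unity to the power $j$, then it carries $g$ to $g^j$ and $\rho$ to $\rho^j$. As $j$ is prime to $d$, the map $f\mapsto f^\gamma$ is a bijection of $\Lambda$. It extends to an antilinear bijection $T$ of $W_\lambda$.

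All centers blown up by $\pi$ are $k$-rational, so $\gamma$ acts trivially on the Picard group of $X$. Hence $\theta(T\alpha,T\alpha)=\theta(\alpha,\alpha)$ for $\alpha$ in the lattice, and so for all $\alpha\in W_\lambda$. By (\ref{eq:expand}), each Hermitian form $B_p$ takes the same value at $T\alpha$ as at $\alpha$. By Proposition \ref{prop:design}, so does every Hermitian form on $W_\lambda$. This forces $T\alpha\in\C\alpha$ for all $\alpha$.

Let $\alpha,\beta$ be linearly independent. Applying the last statement to $\alpha$, $\beta$ and $\alpha+\beta$ gives $T\alpha=z\alpha$ and $T\beta=z\beta$ with the same $z\neq 0$. Then $T(\alpha+i\beta)=z(\alpha-i\beta)$ is not a multiple of $\alpha+i\beta$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhpv}
W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{cau-pir}
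A. Causin, G. P. Pirola, Hermitian matrices and cohomology of K\"ahler varieties, \emph{Manuscripta Math.} 121 (2006).

\bibitem{cog-lib}
J. I. Cogolludo-Agust\'in, A. Libgober, Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves, \emph{J. Reine Angew. Math.} 697 (2014).

\bibitem{hir}
F. Hirzebruch, Singularities of algebraic surfaces and characteristic numbers, \emph{Contemp. Math.} 58, Part I (1986).

\bibitem{ite-shu}
I. Itenberg, E. Shustin, Real algebraic curves with real cusps, \emph{Amer. Math. Soc. Transl. Ser. 2} 173 (1996).

\bibitem{klo}
R. Kloosterman, Cuspidal plane curves, syzygies and a bound on the MW-rank, \emph{J. Algebra} 375 (2013).

\bibitem{lib-alex}
A. Libgober, Alexander polynomial of plane algebraic curves and cyclic multiple planes, \emph{Duke Math. J.} 49 (1982).

\bibitem{lib-real}
A. Libgober, Braid monodromy and Alexander polynomials of real plane curves, arXiv preprint.

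\bibitem{miy}
Y. Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, \emph{Math. Ann.} 268 (1984).

\bibitem{ran}
R. Randell, Milnor fibers and Alexander polynomials of plane curves, \emph{Proc. Sympos. Pure Math.} 40, Part 2 (1983).

\bibitem{sco}
A. J. Scott, Tight informationally complete quantum measurements, \emph{J. Phys. A} 39 (2006).

\bibitem{xyz}
B. Xie, C. Yu, Z. Zheng, Monodromy eigenvalues of Milnor fibers for line arrangements, arXiv:2609.06416.

\bibitem{yos}
M. Yoshinaga, Milnor fibers of real line arrangements, \emph{J. Singul.} 7 (2013).

\bibitem{zar}
O. Zariski, On the irregularity of cyclic multiple planes, \emph{Ann. of Math.} 32 (1931).

\end{thebibliography}

\end{document}
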